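\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\D}{\mathcal D}
\newcommand{\m}{\mathfrak m}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\begin{document}

\title[Euler's formula and local cohomology]{Euler's formula and the composition factors of local cohomology modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Keywords: $\D$-modules, local cohomology, Euler operator}

\begin{abstract}
Let $V\subset\PP^n_k$ be a nonsingular variety of dimension $d\ge 1$ and codimension $r$ in characteristic zero, with ideal $I\subset A=k[x_0,\ldots,x_n]$ and Betti numbers $b_j$. Hartshorne and Polini proved that $H^r_I(A)$ has a simple sub-$\D$-module whose quotient is a sum of $b_d-b_{d-2}$ copies of the injective hull of $k$. We give a short proof, by showing that this submodule is the one generated by the homogeneous elements of degree at least $-n$. The proof needs no duality for $\D$-modules, no minimal extensions, and no holonomicity.
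\end{abstract}

\maketitle

\section{Introduction}

The local cohomology modules $H^i_I(A)$ of a polynomial ring $A=k[x_0,\ldots,x_n]$ are easy to define, but as $A$-modules they are usually very large. Lyubeznik \cite{L} found that in characteristic zero they have finite length over the ring $\D$ of differential operators. It therefore makes sense to ask for their composition factors.

When $I$ is the ideal of a nonsingular variety $V\subset\PP^n_k$ of dimension $d\ge1$ and codimension $r$, the answer was given by Hartshorne and Polini \cite{HP}, building on work of Ogus \cite{O}. For $i>r$ the module $H^i_I(A)$ is a sum of copies of the injective hull $E$ of $k$. Their main theorem \cite[6.4]{HP} concerns the remaining module $M=H^r_I(A)$. It provides an exact sequence
\[0\lto L\lto M\lto E^{\,b_d-b_{d-2}}\lto 0,\]
where $L$ is a simple $\D$-module whose support is the cone over $V$, and the $b_j$ are the Betti numbers of $V$.

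The proof in \cite{HP} has four parts. The top de Rham cohomology of $M$ is computed. It is shown not to change under completion at the vertex. A delicate theorem on holonomic modules over a power series ring converts it into maps onto $E$. Finally, the theory of minimal extensions supplies $L$. Switala and Zhang \cite{SZ} replaced the second and third parts by a theory of Matlis duality for graded $\D$-modules, keeping the other two. Over $\C$ one can also argue with mixed Hodge modules and the decomposition theorem, as G\"orlach, Reichelt, Sevenheck and Walther do in order to find the weight filtration \cite[\S2]{GRSW}. Further related work is discussed in Remark~\ref{history}.

Our observation is that $L$ can be written down: it is generated by the homogeneous elements of $M$ of degree at least $-n$. With this as the definition of $L$, the last three parts of the proof are replaced by Euler's formula
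\[\sum_i\partial_i(x_iu)=(\deg u+n+1)\,u\]
and a calculation in coordinates at a smooth point of the cone. For the first part we keep the spectral sequence of \cite{HP}, and read off the terms we need from the link of the vertex. The argument works over every field of characteristic zero and also determines $H^i_I(A)$ for $i>r$. The finite length of these modules is a consequence of it.

The theorem on power series rings \cite[5.1, 5.2]{HP} is thus not needed. As it is of interest in itself, we give a brief independent proof of it in Section~\ref{power}.

Apart from standard commutative algebra, the proof of the main theorem assumes only four classical results, listed in Theorem~\ref{classical}. One of them is the hard Lefschetz theorem, which is also used in \cite{HP}. We explain in Remark~\ref{needHL} why it cannot be avoided.

\section{Eulerian $\D$-modules}

Throughout, $k$ is a field of characteristic zero, $A=k[x_0,\ldots,x_n]$, $\m=(x_0,\ldots,x_n)$, and $N=n+1$. We write $\D=A\langle\partial_0,\ldots,\partial_n\rangle$, where $\partial_i=\partial/\partial x_i$. For a left $\D$-module $M$ we put $\partial M=\sum_i\partial_iM$. The de Rham complex $M\otimes_A\Omega_A^\bullet$ is the Koszul cochain complex of the commuting operators $\partial_i$ on $M$. Its cohomology is denoted $H^p_{DR}(M)$, so that $H^N_{DR}(M)=M/\partial M$. We say that $M$ is \emph{supported at the origin} if each of its elements is killed by a power of $\m$, or equivalently, if $M_P=0$ for all maximal ideals $P\ne\m$.

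\begin{definition}[cf.\ \cite{MZ}]
A $\D$-module $M$ is \emph{Eulerian} if $M=\bigoplus_{j\in\mathbb Z}M_j$, where $M_j$ is the eigenspace of $\sum x_i\partial_i$ with eigenvalue $j$. The elements of $M_j$ are said to have degree $j$.
\end{definition}

In such a module $x_i$ raises degrees by one and $\partial_i$ lowers them by one. Submodules and quotients are again Eulerian, since a diagonalizable operator stays diagonalizable on an invariant subspace and on the quotient by it. The relation $\partial_ix_i=x_i\partial_i+1$ gives
\begin{equation}\label{euler}
\sum_{i=0}^n\partial_i(x_iu)=(j+N)\,u\qquad\text{for }u\in M_j .
\end{equation}

\begin{examples}\label{ex}
(1) Let $I$ be generated by nonzero forms $f_1,\ldots,f_s$. By Euler's formula, the terms of the \v Cech complex
\[C^\bullet:\quad A\lto\bigoplus_iA_{f_i}\lto\bigoplus_{i<j}A_{f_if_j}\lto\cdots\]
are Eulerian with their usual grading. Hence so are its cohomology modules $H^i_I(A)$.

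In the same way, the derivations of any Noetherian ring act on its local cohomology. The action does not depend on the generators of the ideal. Indeed, given two lists of generators, the \v Cech complex of the combined list projects onto that of each list by a quasi-isomorphism commuting with derivations.

(2) The injective hull $E=H^N_\m(A)$ of $k$ has as a basis the monomials with all exponents negative. Put $e=(x_0\cdots x_n)^{-1}$. Up to nonzero scalars these monomials are the elements $\partial^ae$, so $E$ is the free module on $e$ over the polynomial ring $k[\partial_0,\ldots,\partial_n]$. It follows that $E/\partial E=k$ and that $H^p_{DR}(E)=0$ for $p\ne N$. Since $\m e=0$, it also follows that $E\cong\D/\D\m$. Every nonzero element of $E$ has $e$ as a multiple, so $E$ is a simple $\D$-module.
\end{examples}

\begin{lemma}\label{origin}
An Eulerian module $Q$ is supported at the origin if and only if $Q_j=0$ for all $j>-N$. In that case $Q$ is a direct sum of copies of $E$, and their number, possibly infinite, is $\dim_kQ/\partial Q$.
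\end{lemma}

\begin{proof}
Suppose that $Q$ is supported at the origin. A nonzero $u\in Q_j$ then has a nonzero monomial multiple $v$ with $\m v=0$. By \eqref{euler} the degree of $v$ is $-N$, so $j\le-N$. The converse holds because the $x_i$ raise degrees.

When these conditions hold, $\m Q_{-N}=0$. Moreover $Q_{-N}$ generates $Q$, since \eqref{euler} gives $Q_j=\sum_i\partial_iQ_{j+1}$ for $j<-N$. Thus $Q$ is a quotient of a direct sum of copies of the simple module $E=\D/\D\m$, and so is itself such a sum. Each copy contributes one dimension to $Q/\partial Q$.
\end{proof}

\begin{proposition}\label{key}
Let $M$ be an Eulerian module, and let $L$ be the sub-$\D$-module generated by $M_{>-N}=\bigoplus_{j>-N}M_j$.
\begin{enumerate}
\item For a sub-$\D$-module $M'\subset M$, the quotient $M/M'$ is supported at the origin if and only if $M'\supset L$.
\item $M/L$ is a direct sum of $\dim_kM/\partial M$ copies of $E$.
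\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is Lemma~\ref{origin} for $Q=M/M'$. The subspace $M_{>-N}$ is an $A$-submodule, and it lies in $\partial M$ by \eqref{euler}. Since $\D=A+\partial\D$, we get $L\subset\partial M$. So for $Q=M/L$ we have $Q/\partial Q=M/\partial M$, and the lemma gives (2).
\end{proof}

\section{Cohomology of the complement of a cone}

For a smooth variety $X$ over $k$, let $H^j_{DR}(X)$ be the hypercohomology of $\Omega^\bullet_{X/k}$. It is computed by the \v Cech complex of any finite affine open cover, and so commutes with extension of the field. The \emph{Betti numbers} of a nonsingular projective variety $V$ are $b_j=\dim_kH^j_{DR}(V)$, with $b_j=0$ for $j<0$. (The de Rham homology used in \cite{HP} gives the same numbers, by \cite[II.5.1]{Ha}.) For $V\subset\PP^n_k$ we set
\begin{equation}\label{mi}
m_i=b_{n-i}-b_{n-i-2}\quad\text{for }i\ne n,\qquad m_n=b_0-1 .
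\end{equation}

Here are the results we quote. Singular cohomology is taken with complex coefficients, and a tilde denotes reduced cohomology.

\begin{theorem}\label{classical}\hfill
\begin{enumerate}
\item {\rm(Comparison.)} If $X$ is a smooth complex variety, then $H^j_{DR}(X)\cong H^j(X(\C))$.
\item {\rm(Alexander duality.)} If $K$ is a nonempty proper compact submanifold of the sphere $S^\ell$, then $\dim\widetilde H^j(S^\ell-K)=\dim\widetilde H^{\ell-1-j}(K)$.
\item {\rm(Gysin.)} If $K$ is the unit circle bundle of a complex line bundle on a manifold $V$, with first Chern class $c$, there is an exact sequence
\[H^{j-2}(V)\xrightarrow{\,c\,}H^j(V)\lto H^j(K)\lto H^{j-1}(V)\xrightarrow{\,c\,}H^{j+1}(V).\]
\item {\rm(Hard Lefschetz.)} If $V\subset\PP^n_\C$ is closed, nonsingular and of pure dimension $d$, with hyperplane class $h$, then $h^{d-j}:H^j(V)\to H^{2d-j}(V)$ is bijective for $j\le d$. In particular, $h$ is injective on $H^j(V)$ for $j<d$.
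\end{enumerate}
\end{theorem}

\begin{proof}
See \cite[Theorem $1'$]{Gr} for (1), \cite[\S3.3 and \S4.D]{Hat} for (2) and (3), and \cite[p.~122]{GH} for (4).
\end{proof}

\begin{proposition}\label{complement}
Let $V\subset\PP^n_\C$ be nonempty, closed, nonsingular and of pure codimension $r\ge1$. Let $U\subset\C^N$ be the complement of the affine cone $Y$ over $V$. Then $\dim H^{n+i}(U)=m_i$ for all $i\ge r$.
\end{proposition}

\begin{proof}
The link $K=Y\cap S^{2n+1}$ is the unit circle bundle of $\mathcal O_V(-1)$, and $U$ deformation retracts radially onto $S^{2n+1}-K$. Put $j=n-i$. By Alexander duality, $\dim H^{n+i}(U)=\dim\widetilde H^j(K)$. Since $j\le\dim V$, hard Lefschetz shows that the first and last maps of the Gysin sequence are injective. Hence $\dim H^j(K)=b_j-b_{j-2}$. Passing to reduced cohomology subtracts one when $j=0$ and changes nothing otherwise.
\end{proof}

\section{Local cohomology along a nonsingular variety}

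In this section $V\subset\PP^n_k$ is a nonempty nonsingular closed subscheme of pure codimension $r$, with homogeneous ideal $I$ and affine cone $Y=\operatorname{Spec}A/I$. We use three standard facts \cite[4.3.2, 6.2.7, 8.1.2]{BS}. Local cohomology commutes with flat base change. The module $H^i_J(A)$ vanishes for $i$ less than the height of $J$, and for all $i$ if $J=A$. For $g\in A$ there is an exact sequence $H^i_{I+(g)}(A)\to H^i_I(A)\to H^i_I(A)_g$.

We first look at the points other than the vertex.

\begin{proposition}\label{local}
Let $M=H^r_I(A)$.
\begin{enumerate}
\item $H^i_I(A)$ is zero for $i<r$ and is supported at the origin for $i>r$. The module $M$ is not supported at the origin.
\item If $V$ is irreducible and $M'$ is a nonzero sub-$\D$-module of $M$, then $M'$ has support $Y$, and $M/M'$ is supported at the origin.
\end{enumerate}
\end{proposition}

\begin{proof}
The modules $H^i_I(A)$ have support in $Y$, and vanish for $i<r$ since $I$ has height $r$. Let $P\ne\m$ be a closed point of $Y$, and let $R$ be the completion of $A_P$, which is faithfully flat over $A_P$. As $Y$ is nonsingular at $P$, we can write $R=k'[\![t_1,\ldots,t_N]\!]$, with $k'$ a finite extension of $k$ and $IR=(t_1,\ldots,t_r)$. The \v Cech complex on $t_1,\ldots,t_r$ shows that $R\otimes_AH^i_I(A)=0$ for $i>r$, and that
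\begin{equation}\label{coords}
R\otimes_AM=\bigoplus_{a_1,\ldots,a_r\ge1}k'[\![t_{r+1},\ldots,t_N]\!]\;t_1^{-a_1}\cdots t_r^{-a_r}.
\end{equation}
This proves (1).

For (2), the ideal $I$ is prime. If $g\notin I$, then $H^r_{I+(g)}(A)=0$, so $M\to M_g$ is injective. Thus the annihilator of each nonzero element of $M$ lies in $I$, and $M'$ has support $Y$.

In particular, $R\otimes_AM'$ is a nonzero $R$-submodule of \eqref{coords}. It is stable under the $\partial_i$ by the Leibniz rule, and hence under $\partial/\partial t_j=\sum_i(\partial x_i/\partial t_j)\,\partial_i$. Multiplying one of its nonzero elements by a suitable monomial in $t_1,\ldots,t_r$, we obtain $c\,(t_1\cdots t_r)^{-1}$ with $0\ne c\in k'[\![t_{r+1},\ldots,t_N]\!]$. Differentiating with respect to $t_{r+1},\ldots,t_N$, we can make $c$ a unit. So $R\otimes_AM'$ contains $(t_1\cdots t_r)^{-1}$ and all its derivatives, and these generate \eqref{coords} over $R$. Therefore $(M/M')_P=0$.
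\end{proof}

Next we compute the dimensions that occur in Lemma~\ref{origin} and Proposition~\ref{key}.

\begin{theorem}\label{count}
For all $i\ge r$ we have $\dim_kH^N_{DR}(H^i_I(A))=m_i$, with $m_i$ as in \eqref{mi}.
\end{theorem}

\begin{proof}
If $V=\PP^n_k$, both sides are zero, so assume $r\ge1$. The coefficients of homogeneous generators $f_1,\ldots,f_s$ of $I$ generate a subfield of $k$ that embeds in $\C$. The hypotheses on $V$ and both sides of the formula are invariant under field extension. So we may take $k=\C$.

Let $T$ be the total complex of the double complex $C^q\otimes_A\Omega^p_A$, with $C^\bullet$ as in Example~\ref{ex}(1). The row $q=0$ is the de Rham complex of $\C^N$, which has no cohomology in positive degrees. The rows $q\ge1$ form, up to a shift by one, the \v Cech complex of $\Omega^\bullet_U$ for the cover of $U=\C^N-Y$ by the affine open sets $\{f_j\ne0\}$. By the comparison theorem, $H^\ell(T)\cong H^{\ell-1}(U)$ for $\ell\ge2$.

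On the other hand, taking \v Cech cohomology first gives a spectral sequence
\[E_2^{pq}=H^p_{DR}(H^q_I(A))\Longrightarrow H^{p+q}(T).\]
By Proposition~\ref{local}(1) and Lemma~\ref{origin}, $H^q_I(A)$ is zero for $q<r$ and is a sum of copies of $E$ for $q>r$. By Example~\ref{ex}(2), the nonzero terms therefore lie in the bottom row $q=r$ or in the last column $p=N$. The differentials $d_2,d_3,\ldots$ lower $q$ and raise $p$, so they all vanish. For $i\ge r$, the only possible nonzero term of total degree $N+i$ is $E_2^{N,i}$. Hence
\[H^N_{DR}(H^i_I(A))\cong H^{N+i}(T)\cong H^{n+i}(U),\]
and Proposition~\ref{complement} finishes the proof.
\end{proof}

\begin{corollary}\label{higher}
For $i>r$ there is an isomorphism of $\D$-modules $H^i_I(A)\cong E^{m_i}$.
\end{corollary}

\begin{proof}
Combine Proposition~\ref{local}(1), Lemma~\ref{origin} and Theorem~\ref{count}.
\end{proof}

\begin{remark}\label{history}
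Most of the ingredients above have appeared before. What we add is the use of Proposition~\ref{key} to produce the simple submodule and its quotient in a single step.

Theorem~\ref{count} and Corollary~\ref{higher} are essentially contained in \cite[4.8]{HP}, and the degeneration argument is that of \cite[4.3]{HP}, which follows ideas of Ogus \cite{O}. For $i>r$, copies of $E$ were counted topologically by Garc\'ia L\'opez and Sabbah \cite{GS}, by Lyubeznik, Singh and Walther \cite[3.1]{LSW}, who use the complement $U$, and by Switala \cite{S15}, who uses hard Lefschetz.

Lemma~\ref{origin} is essentially a theorem of Ma and Zhang \cite[5.6]{MZ}. Its proof, like the calculation with \eqref{coords}, is an elementary case of the usual argument for Kashiwara's equivalence \cite[1.6.1]{HTT}. Puthenpurakal \cite{P} used the Euler operator to show that the de Rham cohomology of $H^i_I(A)$ lies in a single degree.

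Our definition of $L$ is a graded analogue of the description of a minimal extension as the module generated by a step of the Kashiwara--Malgrange filtration (see \cite[\S3.1]{Sa}). It is also related to Vilonen's description by residues of the simple submodule for an isolated complete intersection singularity \cite{V}; see \cite{Bi} for a recent treatment of hypersurfaces.
\end{remark}

\section{The case of a power series ring}\label{power}

Nothing in this section is used in the next. Let $\hat A=k[\![x_0,\ldots,x_n]\!]$ and $\hat\D=\hat A\langle\partial_0,\ldots,\partial_n\rangle$. This ring is Noetherian, and its holonomic modules have finite length \cite[2.7.13 and Chapter 3]{B}. So the following statement contains \cite[5.1, 5.2]{HP}. A star denotes the dual vector space.

\begin{theorem}\label{formal}
For every finitely generated $\hat\D$-module $M$ there is a natural isomorphism
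\[M/\partial M\cong\Hom_{\hat\D}(M,E)^*.\]
If $M$ has finite length, then $m=\dim_kM/\partial M$ is finite and there is a $\hat\D$-linear surjection $M\to E^m$.
\end{theorem}

\begin{proof}
Let $\res:E\to k$ be the coefficient of $e=(x_0\cdots x_n)^{-1}$. It vanishes on $\partial E$, so we have a natural map
\[\epsilon_M:M/\partial M\lto\Hom_{\hat\D}(M,E)^*,\qquad \epsilon_M(u)(\varphi)=\res\varphi(u).\]
For $M=\hat\D=\hat A\oplus\partial\hat\D$, this is the map $\hat A\to E^*$ sending $f$ to the functional $v\mapsto\res(fv)$. It is bijective, because the value of this functional on the basis element $x^{-a}e$ is the coefficient of $x^a$ in $f$. The source and the target of $\epsilon_M$ are additive right exact functors of $M$. Applying them to a finite presentation $\hat\D^p\to\hat\D^q\to M\to0$, we see that $\epsilon_M$ is bijective in general.

The endomorphisms of $E$ are scalars, since they preserve the socle $ke$, which generates $E$. As $E$ is simple, the dimension of $\Hom_{\hat\D}(M,E)$ is at most the length of $M$. When the length is finite, a basis $\varphi_1,\ldots,\varphi_m$ defines a map $M\to E^m$. If it were not surjective, some nonzero map from the semisimple module $E^m$ to $E$ would kill its image. That would be a linear relation among the $\varphi_i$.
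\end{proof}

\begin{remark}
Other proofs in the holonomic case were given by Lyubeznik \cite{L17} and by Switala and Zhang \cite[\S4]{SZ}. They rest on Switala's duality theorem \cite{S17} and on van den Essen's finiteness theorem \cite{vdE}. In these proofs, as in \cite{HP}, one dualizes $M/\partial M$ and needs to know that its linear functionals are continuous. That question does not arise if one dualizes $\Hom_{\hat\D}(M,E)$ instead. The map $\epsilon_M$ is an instance of a standard evaluation map \cite[VI.5]{CE}, and dualities of this kind are classical for analytic $\D$-modules (see \cite{K}).
\end{remark}

\section{The main theorem and its consequences}

We now put together Sections 2 and 4.

\begin{theorem}[Main Theorem; Hartshorne--Polini {\cite[6.4]{HP}}]\label{main}
Let $k$ be a field of characteristic zero, and let $V\subset\PP^n_k$ be a nonsingular irreducible closed subvariety of dimension $d\ge1$ and codimension $r$, with homogeneous ideal $I$ and affine cone $Y$. Let $L$ be the sub-$\D$-module of $M=H^r_I(A)$ generated by the homogeneous elements of degree at least $-n$. Then $L$ is simple, has support $Y$, and is contained in every nonzero sub-$\D$-module of $M$. Moreover,
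\[M/L\cong E^{\,b_d-b_{d-2}}.\]
\end{theorem}

\begin{proof}
By Proposition~\ref{key}(2) and Theorem~\ref{count}, $M/L\cong E^{m_r}$, and $m_r=b_d-b_{d-2}$ because $r<n$. By Proposition~\ref{local}(1), $M$ is not supported at the origin, so $L\ne0$. If $M'$ is any nonzero sub-$\D$-module of $M$, then $M/M'$ is supported at the origin by Proposition~\ref{local}(2), so $M'\supset L$ by Proposition~\ref{key}(1). In particular $L$ is simple. Its support is $Y$ by Proposition~\ref{local}(2).
\end{proof}

\begin{corollary}[{\cite[6.5, 6.6]{HP}}]
Let $k$ be algebraically closed. If $V$ is a nonsingular irreducible curve of genus $g$, then $M$ is the only nonzero module $H^i_I(A)$, and $M/L\cong E^{2g}$. If $V\cong\PP^d_k$ with $d\ge1$, in any embedding, then $M$ is simple.
\end{corollary}

\begin{proof}
In the first case $m_{n-1}=b_1=2g$, and $m_i=0$ for $i\ge n$, so Theorem~\ref{main} and Corollary~\ref{higher} apply. In the second case $b_d=b_{d-2}$.
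\end{proof}

For Veronese embeddings the last assertion is due to Raicu \cite{R}.

\begin{remark}
The hypothesis $d\ge1$ is stated in \cite[4.8]{HP} and is implicit in \cite[6.4]{HP}. For $d=0$ the same proof gives $M/L\cong E^{b_0-1}$.
\end{remark}

\begin{remark}\label{needHL}
Let $k=\C$. Without hard Lefschetz, our argument still shows that $M/L\cong E^m$, where $m=\dim H^d(K)$ and $K$ is the link. The Gysin sequence then gives
\[m=b_d-b_{d-2}+\dim\ker\big(h|_{H^{d-2}(V)}\big)+\dim\ker\big(h|_{H^{d-1}(V)}\big).\]
So the formula of Theorem~\ref{main} is equivalent to the injectivity of $h$ on $H^{d-2}(V)$ and on $H^{d-1}(V)$. Any proof of the theorem must therefore use or reprove these cases of hard Lefschetz.
\end{remark}

\end{document}
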